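\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}

\title{$C^1$-local rigidity of certain actions of nilpotent-by-cyclic groups on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G=KAN$ be the isometry group of a rank one symmetric space of noncompact type with boundary $S^d$, $d\geq 2$, and let $\Gamma\subset G$ be generated by a lattice of $N$ and a dilation mapping the lattice into itself.
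We prove that the family of standard actions of $\Gamma$ on $S^d$ is $C^1$-locally rigid, and that it is not $C^0$-locally rigid.
The proof rests on a global theorem, which detects the standard actions in their topological conjugacy class by the eigenvalues of the dilation at the global fixed point.
\end{abstract}

\section{Introduction}
Two actions of a finitely generated group on closed manifolds are \textit{$C^r$-conjugate} if they are intertwined by a $C^r$ diffeomorphism, and \textit{topologically conjugate} if they are intertwined by a homeomorphism.
Here $r$ is a positive integer, $\infty$ or $\omega$.
The $C^j$-topology on the set of actions on a manifold is the topology of $C^j$-convergence of each group element.
A family $\mathcal{A}$ of $C^\infty$ actions is \textit{$C^j$-locally rigid} if it has a $C^j$-neighborhood in which every $C^\infty$ action is $C^\infty$-conjugate to a member of $\mathcal{A}$.
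The property becomes stronger as $j$ decreases.

The model for rigidity of a family is the theorem of Ghys \cite{Ghys} on Fuchsian actions of surface groups.
For solvable groups, Burslem and Wilkinson \cite{BW} classified the analytic actions of $\langle a,b\mid aba^{-1}=b^k\rangle$ on the circle and proved their local rigidity.
Asaoka \cite{Asaoka} considered the group generated by $x\mapsto kx$ and a lattice of translations of $\R^d$, $d\geq2$, and showed that its standard conformal actions on $S^d$ form a $C^2$-locally rigid family.
Okada \cite{Okada1} proved $C^3$-local rigidity of the analogous family on the boundary of the complex hyperbolic space, and later \cite{Okada2} proved $C^2$-local rigidity for all rank one symmetric spaces.
The last result is the strongest one known to us.
We will replace $C^2$ by $C^1$, allow actions of finite regularity, and deduce the result from a theorem with no closeness assumption.

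Let $G$ be the full isometry group of a rank one symmetric space of noncompact type of dimension $d+1\geq3$, and $\rho^0$ its action on the boundary $S=S^d$.
For an Iwasawa decomposition $G=KAN$, let $K_0$ be the centralizer of $A$ in $K$, and $\n=\n_1\oplus\n_2$ the root space decomposition of the Lie algebra of $N$.
Let $s$ be the nilpotency class of $N$, so that $s=1$ and $\n_2=0$ for the real hyperbolic spaces, and $s=2$ otherwise.
A \textit{standard subgroup} of $G$ is a group $\Gamma$ generated, for some Iwasawa decomposition, by a lattice $\Lambda\subset N$ and an element $a\in K_0A\setminus K_0$ with $a\Lambda a^{-1}\subset\Lambda$.
The eigenvalues of $\Ad(a)$ on $\n_1$ have a common modulus $k>1$.
A \textit{standard action} of $\Gamma$ is an action $\rho^0\circ\iota$, where $\iota$ is an isomorphism of $\Gamma$ onto a standard subgroup.
Our main result is the following.

\begin{thm}\label{Main}
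Let $\Gamma$ be a standard subgroup of $G$.
Then $\rho^0|_\Gamma$ has a $C^1$-neighborhood $\mathcal{U}$ in the space of $C^1$ actions of $\Gamma$ on $S$ with the following properties.
\begin{enumerate}
\item Every $\rho\in\mathcal{U}$ is topologically conjugate to $\rho^0|_\Gamma$.
\item Every $\rho\in\mathcal{U}$ of class $C^r$, $s+2\leq r\leq\omega$, is $C^r$-conjugate to a standard action.
\end{enumerate}
In particular, the standard actions of $\Gamma$ form a $C^1$-locally rigid family.
\end{thm}

The groups of \cite{Asaoka,Okada1,Okada2} are the standard subgroups with $a\in A$.
For them, the embedding $\iota$ which we construct satisfies $\iota(a)=a$ and $\iota(\Lambda)\subset N$, so it is also standard in the sense of those papers.

We will obtain (ii) from (i) and the following global theorem.

\begin{thm}\label{Global}
Let $\rho$ be a $C^r$ action of a standard subgroup $\Gamma$ on a closed manifold $M$ which is topologically conjugate to $\rho^0|_\Gamma$, and let $p$ be its global fixed point.
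Let $\mu$ and $\lambda$ be the smallest and the largest modulus of the eigenvalues of $(d\rho(a))_p$.
Assume that $\lambda<1$ and, if $r$ is finite, that $k\lambda^r<\mu$.
\begin{enumerate}
\item There is an odd integer $m\geq1$ such that the moduli of these eigenvalues are $k^{-\nu/m}$ with multiplicity $\dim\n_\nu$ $(1\leq\nu\leq s)$.
\item If $m=1$, then $\rho$ is $C^r$-conjugate to a standard action. If $m>1$, then $\rho$ is not $C^1$-conjugate to any standard action.
\end{enumerate}
Thus $\rho$ is $C^r$-conjugate to a standard action if and only if $\mu<k^{-s/3}$.
\end{thm}

\begin{cor}\label{Strict}
Suppose that the symmetric space is quaternionic hyperbolic of quaternionic dimension at least two, or the Cayley hyperbolic plane.
Then in Theorem \ref{Main} (ii), and in Theorem \ref{Global} with $m=1$, the topological conjugacy between $\rho^0|_\Gamma$ and $\rho$ is a $C^r$ diffeomorphism.
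In particular, the single action $\rho^0|_\Gamma$ is $C^1$-locally rigid.
\end{cor}

For $C^2$-local rigidity of the single action, see \cite[Corollary 1.3]{Okada2}.
The next theorem shows that the constant $k^{-s/3}$ and the $C^1$-topology are optimal.

\begin{thm}\label{Sharp}
Let $\Gamma$ be a standard subgroup of $G$.
\begin{enumerate}
\item Every odd $m\geq1$ occurs in Theorem \ref{Global} for some analytic action.
\item The family of standard actions of $\Gamma$ is not $C^0$-locally rigid.
\item If $s=1$, then Theorem \ref{Main} (ii) is false for $r=2$.
\end{enumerate}
\end{thm}

When $s=2$, we do not know whether Theorem \ref{Main} (ii) holds for $r=2$ or $r=3$.

The proofs in \cite{Asaoka,Okada1,Okada2} study small deformations of the jets of the action at the global fixed point.
The difficulty in our case is that a $C^1$-small perturbation gives no control of the $2$-jets.
We use instead the fact that, by the topological conjugacy, $N$ acts by homeomorphisms of $M$, simply transitively on $M\setminus\{p\}$.
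The first step is to show that this action is generated by homogeneous polynomial vector fields in a normalizing chart for $\rho(a)$.
The second step determines the eigenvalues at $p$ by evaluating these fields at one well-chosen point.
In the last step, for $m=1$, expanding the fields at the same point produces a vector field on $M$ which moves $p$.
This yields a doubly transitive Lie group, which turns out to be the identity component of $G$.

Several ingredients come from earlier work.
Sternberg's normalization, the weighted gradation and the use of Mal'cev's theorem in a group of jets are taken from \cite{Okada1}.
So is the idea of bracketing with a constant field of lowest degree; a perturbative form of equation (\ref{sl2}) below appears there.
The proof of Theorem \ref{Main} (i) adapts the coding arguments for expanding systems of Shub \cite{Shub} and Sullivan \cite{Sullivan}.
The actions with $m>1$ are analogous to the ramified lifts of \cite{BW}.
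A related characterization of homogeneous spaces by a source and a sink, for complex projective varieties, is due to Liu \cite{Liu}.

Sections \ref{std} and \ref{Stb} contain preliminaries on standard subgroups and on normal forms.
In Section \ref{local}, we reduce Theorem \ref{Main} to Theorem \ref{Global}.
Theorem \ref{Global} and Corollary \ref{Strict} are proved in Section \ref{global}, and Theorem \ref{Sharp} in Section \ref{examples}.

\section{The standard actions}\label{std}
\subsection{The action of $G$ on the boundary}
We refer to \cite{Knapp} for the structure theory of semisimple Lie groups.
Since Iwasawa decompositions are conjugate, we fix one.
Write $A=\{a_t\mid t>0\}$ and $\g=\bigoplus_{|\nu|\leq s}\g^{(\nu)}$, where $\Ad(a_t)=t^\nu$ on $\g^{(\nu)}$ and $\n_\nu=\g^{(\nu)}$ for $\nu>0$.
Then $\n_2=[\n_1,\n_1]$, and $\n_s$ is central in $\n$.
Put $\n^-=\bigoplus_{\nu<0}\g^{(\nu)}$, and fix a $K_0$-invariant inner product on $\g$ for which the $\g^{(\nu)}$ are orthogonal.
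The $\n_1$-component of the logarithm is a homomorphism $\pr:N\to\n_1$.
An endomorphism of $N$ and its differential will be denoted by the same letter.

The group $P=K_0AN$ is the stabilizer of a point $p^0\in S$, the group $K_0A$ fixes a second point $q^0$, and $N$ acts simply transitively on $S\setminus\{p^0\}$.
Define analytic charts
\begin{align*}
\phi^0&:S\setminus\{q^0\}\to\n^-, & \rho^0(\exp Y)p^0&\mapsto Y,\\
\psi^0&:S\setminus\{p^0\}\to\n, & \rho^0(\exp X)q^0&\mapsto X.
\end{align*}
In both charts, $K_0A$ acts by the adjoint representation.

Given a smooth action of $N$, we denote by $\xi_X$ the vector field generating the action of $\exp tX$ $(X\in\n)$.
Thus $[\xi_X,\xi_{X'}]=-\xi_{[X,X']}$.
The following lemma is a variant of one in \cite[Section 4]{Okada1}.

\begin{lem}\label{unique}
Let $N$ act on itself by left translations, and let $\theta$ be an automorphism of $N$.
If $h$ is a diffeomorphism of $N\setminus\{e\}$ with $h_*\xi_X=\xi_{\theta X}$ for all $X\in\n$, then $h=\theta$.
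\end{lem}
\begin{proof}
The map $h'=\theta^{-1}h$ preserves every $\xi_X$, so $x^{-1}h'(x)$ is locally constant.
Since $d\geq2$, the set $N\setminus\{e\}$ is connected, and $h'(x)=xg$ for some $g\in N$.
As $h'$ does not take the value $e$, we have $g=e$.
\end{proof}

\subsection{The standard subgroups of $G$}
Fix a standard subgroup $\Gamma=\langle a,\Lambda\rangle$, and let $\alpha$ be the automorphism $x\mapsto axa^{-1}$ of $N$.
We have $a\in K_0a_k$, where $k>1$ because $\Lambda$ is discrete.
The group $\Gamma$ is the semidirect product of $\langle a\rangle$ and the dense subgroup
\[
\Delta=\bigcup_{j\geq0}\alpha^{-j}(\Lambda)
\]
of $N$.
It is solvable, and $p^0$ is its only global fixed point in $S$.

\begin{thm}[Mal'cev; see {\cite[Chapter II]{Raghunathan}}]\label{Malcev}
Lattices of $N$ are cocompact and finitely generated.
A discrete subgroup of $N$ is a lattice if and only if it lies in no proper closed connected subgroup.
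A homomorphism from a lattice of $N$ to a simply connected nilpotent Lie group has a unique extension to a continuous homomorphism on $N$.
\end{thm}

\begin{lem}\label{lattice}
If $\Gamma'$ is a normal subgroup of finite index in $\Gamma$, then $\Lambda'=\Lambda\cap[\Gamma',\Gamma']$ is a lattice of $N$ with $\alpha(\Lambda')\subset\Lambda'$.
\end{lem}
\begin{proof}
The inclusion follows from normality.
Let $n$ be the index.
For $b\in\Lambda$, the element $a^nb^na^{-n}b^{-n}$ belongs to $\Lambda'$, and its image under $\pr$ is $n(\alpha^n-1)\pr(b)$.
These vectors span $\n_1$.
A subalgebra mapping onto $\n/[\n,\n]$ equals $\n$, so Theorem \ref{Malcev} applies.
\end{proof}

\begin{lem}\label{eigen}
For any standard action $\rho^0\circ\iota$ of $\Gamma$, the differential of $\rho^0(\iota(a))$ at the global fixed point has an eigenvalue of modulus $k^{-1}$.
\end{lem}
\begin{proof}
After a conjugation, $\iota(\Gamma)\subset\langle a'\rangle N$ with $a'\in K_0A$.
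Then $\iota$ maps the lattice $\Lambda\cap[\Gamma,\Gamma]$ into $N$.
By Theorem \ref{Malcev}, this restriction extends to a nontrivial endomorphism $\theta$ of $N$, and $\theta\circ\alpha=\Ad(\iota(a))\circ\theta$ by uniqueness.
Since $\n_1$ generates $\n$, we have $\theta(\n_1)\neq0$.
So $\Ad(\iota(a))$ has an eigenvalue of modulus $k$ on $\n$.
Finally, the eigenvalues of an element of $K_0a_tN$ have moduli $t^\nu$ on $\n$ and $t^{-\nu}$ on $T_{p^0}S=\g/\mathrm{Lie}(P)$, where $1\leq\nu\leq s$.
\end{proof}

\section{Weights and Sternberg's normalization}\label{Stb}
A \textit{weighted vector space} is a finite-dimensional real vector space with a decomposition $V=\bigoplus_{w>0}V_w$.
The numbers $w$ with $V_w\neq0$ are its \textit{weights}; the smallest and the largest are denoted by $w_-$ and $w_+$.
Let $\delta_t$ $(t>0)$ be the linear map equal to $t^w$ on $V_w$.
In linear coordinates $y_i$ of weights $w_i$, the generator of the flow $\delta_{e^t}$ is the \textit{Euler field} $E=\sum_iw_iy_i\partial_i$.
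For $w,\nu\in\R$, let $\cH^{(w)}$ be the space of smooth functions $u$ on $V$ with $Eu=wu$, and $\p^{(\nu)}=\p^{(\nu)}(V)$ the space of smooth vector fields $Y$ with $[E,Y]=\nu Y$.
Equivalently, $u\circ\delta_t=t^wu$ and $\delta_t^*Y=t^\nu Y$.
We call $w$ and $\nu$ the \textit{degrees} of $u$ and $Y$.

\begin{lem}\label{homog}
The space $\cH^{(w)}$ is spanned by the monomials $y^I$ with $\sum_jI_jw_j=w$, and $\p^{(\nu)}=\bigoplus_i\cH^{(w_i+\nu)}\partial_i$.
\end{lem}
\begin{proof}
If $u\in\cH^{(w)}$, then its Taylor polynomial of order $n$ at $0$ and the remainder $u'$ also belong to $\cH^{(w)}$.
For $nw_->w$, we have $u'(y)=t^{-w}u'(\delta_ty)\to0$ as $t\to0$.
So $u$ is a polynomial, and the assertions follow.
\end{proof}

Hence these spaces are finite-dimensional, and $\p^{(\nu)}=0$ for $\nu<-w_+$.
The space $\p^{(-w_+)}$ consists of the constant fields with values in $V_{w_+}$, and fields of nonnegative degree vanish at $0$.
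Degrees add under the bracket and under the action of fields on functions.

We regard $\n$ and $\n^-$ as weighted vector spaces in which $\g^{(\nu)}$ has weight $|\nu|$.
Then $\rho^0(a_t)$ is $\delta_{1/t}$ in the chart $\phi^0$ and $\delta_t$ in the chart $\psi^0$.
Consequently, for $X\in\n_\nu$, the field $\xi_X$ has degree $\nu$ in $\phi^0$ and degree $-\nu$ in $\psi^0$.

\begin{thm}[Sternberg \cite{Sternberg}; Poincar\'e--Dulac for $r=\omega$, see \cite{Arnold}]\label{Sternberg}
Let $g$ be a germ of a $C^r$ diffeomorphism of $(\R^d,0)$ such that the eigenvalues of $(dg)_0$ have moduli in $[\mu,\lambda]\subset(0,1)$.
If $r$ is finite, assume $\lambda^r<\mu$.
Then $g$ is $C^r$-conjugate to the germ of a polynomial map $f$ which commutes with the semisimple part of $(df)_0$.
\end{thm}

\begin{cor}\label{normal}
Let $k>1$, and let $g$ be a $C^r$ diffeomorphism of a manifold whose germ at a fixed point $p$ satisfies the above assumptions.
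There is a $C^r$ diffeomorphism $\phi$ from the basin of $p$ onto a weighted vector space $V$, with $\phi(p)=0$, such that
\begin{enumerate}
\item $f=\phi g\phi^{-1}$ is a polynomial map commuting with all $\delta_t$;
\item the eigenvalues of $(df)_0$ on $V_w$ and of $u\mapsto u\circ f$ on $\cH^{(w)}$ have modulus $k^{-w}$, and those of $f_*$ on $\p^{(\nu)}$ have modulus $k^\nu$.
\end{enumerate}
\end{cor}
\begin{proof}
Take $f$ as in Theorem \ref{Sternberg}, and let $V_w$ be the spectral subspace of $(df)_0$ for the eigenvalues of modulus $k^{-w}$.
Use complex coordinates which diagonalize the semisimple part, with eigenvalues $\lambda_i$.
A monomial $y^I$ can occur in the $i$-th component of $f$ only if $\prod_j\lambda_j^{I_j}=\lambda_i$.
Taking moduli shows that $f$ commutes with $\delta_t$.
It follows that $f$ is a diffeomorphism of $V$ all of whose forward orbits tend to $0$.
The local conjugacy $\phi$ therefore extends to the basin by $\phi=f^{-j}\phi g^j$.

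Filter $\cH^{(w)}$ and $\p^{(\nu)}$ by the order of vanishing at $0$.
On the successive quotients $f$ acts through $(df)_0$, with eigenvalues $\prod_j\lambda_j^{I_j}$ and $\lambda_i\prod_j\lambda_j^{-I_j}$, respectively.
This gives (ii).
\end{proof}

\section{$C^1$-local rigidity of the standard actions}\label{local}
In this section we prove topological stability, and derive Theorem \ref{Main} from Theorem \ref{Global}.

\begin{prop}\label{stable}
Every $C^1$ action $\rho$ of $\Gamma$ which is sufficiently $C^1$-close to $\rho^0|_\Gamma$ is topologically conjugate to it.
The global fixed point of $\rho$ tends to $p^0$ as $\rho$ tends to $\rho^0|_\Gamma$.
\end{prop}
\begin{proof}
Identify $N$ with $S\setminus\{p^0\}$ by $x\mapsto\rho^0(x)q^0$, and write $\gamma\cdot x$ for $\rho^0(\gamma)x$.
Then $\Lambda$ acts by left translations and $a$ acts by $\alpha$.
The left-invariant Riemannian distance satisfies
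\begin{equation}\label{expand}
k\dist(x,y)\leq\dist(\alpha x,\alpha y)\leq k^2\dist(x,y).
\end{equation}
Let $B_R$ be the open ball of radius $R$ about $e$, and fix $R$ with $\Lambda B_R=N$.
Let $\Sigma$ be the finite set of $\sigma\in a^{-1}\Lambda$ such that $\sigma\cdot B_R$ meets $B_{R+1}$.
Every point of $B_{R+1}$ lies in $\sigma\cdot B_R$ for some $\sigma\in\Sigma$.
Put $\epsilon=k^{-2}/2$ and fix $\kappa\in(k^{-1},1)$.
If $\rho$ is $C^1$-close to $\rho^0|_\Gamma$, then the following hold.
\begin{itemize}
\item[(a)] $\rho(a)$ has fixed points $p$ and $q$, close to $p^0$ and $q^0$, and $\rho(a)^{-j}x\to q$ as $j\to\infty$ for every $x\neq p$.
\item[(b)] For $b\in\Lambda\cap B_{R+1}$, we have $\rho(b)q\in N$ and $\dist(\rho(b)q,b)\leq\epsilon$.
\item[(c)] For $\sigma\in\Sigma$, the restriction of $\rho(\sigma)$ to $B_{R+2}$ takes values in $N$, is $\kappa$-Lipschitz, and is within $(1-k^{-1})\epsilon$ of $\rho^0(\sigma)$.
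\end{itemize}
Here (a) is the persistence of north--south dynamics with hyperbolic fixed points.

Define $\pi:\Delta\to S$ by $\pi(x)=\rho(x)q$.
Since $\rho(a)q=q$, we have $\pi(\gamma\cdot x)=\rho(\gamma)\pi(x)$ for $\gamma\in\Gamma$.
We claim that for $x\in\Delta\cap B_{R+1}$,
\begin{equation}\label{close}
\pi(x)\in N,\qquad\dist(\pi(x),x)\leq\epsilon.
\end{equation}
We prove this for $x\in\alpha^{-j}(\Lambda)$ by induction on $j$, the case $j=0$ being (b).
For $j\geq1$, write $x=\sigma\cdot x'$ with $\sigma\in\Sigma$ and $x'\in B_R$.
Then $x'\in\alpha^{-(j-1)}(\Lambda)$, and (c) and (\ref{expand}) give
\[
\dist(\rho(\sigma)\pi(x'),\sigma\cdot x')\leq(1-k^{-1})\epsilon+k^{-1}\dist(\pi(x'),x')\leq\epsilon.
\]

Next let $x_0,y_0\in\Delta\cap B_R$ satisfy $\dist(x_0,y_0)\leq k^{-2j}$.
For $1\leq i\leq j$, choose $\sigma_i\in\Sigma$ and $x_i\in B_R$ with $x_{i-1}=\sigma_i\cdot x_i$, and put $y_i=\sigma_i^{-1}\cdot y_{i-1}$.
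By (\ref{expand}), $\dist(x_i,y_i)\leq1$, so $y_i\in B_{R+1}$.
By (\ref{close}) and (c),
\[
\dist(\pi(x_0),\pi(y_0))\leq\kappa^j\dist(\pi(x_j),\pi(y_j))\leq2\kappa^j.
\]
Thus $\pi$ is uniformly continuous on $\Delta\cap B_R$.
By equivariance it extends to a continuous equivariant map $\pi:N\to S$, and (\ref{close}) holds on $B_{R+1}$.

Suppose that $\pi(x)=\pi(y)$ with $x\neq y$.
Applying a power of $a$ and then an element of $\Lambda$, we can arrange that $k^{-2}<\dist(x,y)\leq1$ and $x\in B_R$.
This contradicts (\ref{close}), so $\pi$ is injective.
By invariance of domain, it is a homeomorphism onto an open set.
This set is $\rho(a)$-invariant and contains $q$, so it contains $S\setminus\{p\}$ by (a).
It does not contain $p$, since $e$ is the only fixed point of $\alpha$.
Setting $\pi(p^0)=p$ gives an equivariant homeomorphism of the one-point compactifications.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} from Theorem \ref{Global}]
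Proposition \ref{stable} gives (i).
For $\rho^0|_\Gamma$ we have $\lambda=k^{-1}$ and $\mu=k^{-s}$.
Hence the inequalities
\[
\lambda<1,\qquad k\lambda^{s+2}<\mu<k^{-s/3}
\]
hold on a $C^1$-neighborhood of $\rho^0|_\Gamma$, and Theorem \ref{Global} gives (ii).
The last assertion follows by applying (ii) to each standard subgroup $\iota(\Gamma)$.
\end{proof}

\section{Rigidity in the topological conjugacy class}\label{global}
Let $\rho$ be as in Theorem \ref{Global}, and let $\pi:S\to M$ be a topological conjugacy.
The formula $\rho(g)=\pi\rho^0(g)\pi^{-1}$ extends $\rho$ to a continuous action of $P$.
Put $q=\pi(q^0)$ and $\psi=\psi^0\circ\pi^{-1}:M\setminus\{p\}\to\n$.
At this stage $\psi$ is only a homeomorphism.

The basin of $p$ for $\rho(a)$ is $M\setminus\{q\}$.
We identify it with a weighted vector space $V$ by the chart $\phi$ of Corollary \ref{normal}, so that $p=0$ and $\rho(a)=f$.
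Then $\lambda=k^{-w_-}$ and $\mu=k^{-w_+}$, and by hypothesis there is an integer $\ell\leq r$ with
\begin{equation}\label{order}
\ell w_->1+w_+.
\end{equation}

The three steps of the proof are the following propositions.

\begin{prop}\label{step1}
\begin{enumerate}
\item The map $\psi$ is a $C^r$ diffeomorphism, and $\{\phi,\psi\}$ is an analytic atlas of $M$ in which $AN$ and $\Gamma$ act analytically.
\item On $V$ we have $\xi_X\in\p^{(\nu)}$ for $X\in\n_\nu$, and $\rho(a_t)=\delta_{1/t}$.
\end{enumerate}
\end{prop}

\begin{prop}\label{step2}
There is an odd integer $m\geq1$ such that $V=\bigoplus_{\nu=1}^sV_{\nu/m}$.
For every nonzero $v\in V_{s/m}$, the map $X\mapsto\xi_X(v)$ sends $\n_\nu$ isomorphically onto $V_{\nu/m}$.
\end{prop}

\begin{prop}\label{step3}
If $m=1$, then there are a $C^r$ diffeomorphism $h:M\to S$, an automorphism $\theta$ of $N$ and an element $a'\in K_0A\setminus K_0$ such that, for $x\in N$ and $t>0$,
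\[
h\rho(x)h^{-1}=\rho^0(\theta(x)),\quad h\rho(a_t)h^{-1}=\rho^0(a_t),\quad h\rho(a)h^{-1}=\rho^0(a').
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{Global} from Propositions \ref{step1}, \ref{step2} and \ref{step3}]
Assertion (i) follows from Proposition \ref{step2} and Corollary \ref{normal}.
If $m=1$, the equation $\rho^0(\iota(\gamma))=h\rho(\gamma)h^{-1}$ defines an isomorphism $\iota$ of $\Gamma$ onto the standard subgroup $\langle a',\theta(\Lambda)\rangle$.
Note that $\iota(a)=a$ if $a\in A$.
If $m\geq3$, none of the numbers $k^{-\nu/m}$ equals $k^{-1}$, and we apply Lemma \ref{eigen}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Strict}]
The automorphism $\theta$ commutes with conjugation by $A$.
For the spaces in question, Pansu \cite[Section 10]{Pansu} proved that every such automorphism is conjugation by some $g\in K_0A$.
Since $h(q)$ is fixed by $A$ and not by $N$, it equals $q^0$.
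So $h\circ\pi$ sends $\rho^0(x)q^0$ to $\rho^0(\theta(x))q^0$ for all $x\in N$.
Therefore $\pi=h^{-1}\circ\rho^0(g)$.
\end{proof}

\subsection{Regularity of the action of the nilpotent Lie group}
In this subsection we prove Proposition \ref{step1}.
We first expand the action of small elements of $\Delta$ to first order.

\begin{lem}\label{expansion}
There are a lattice $\Lambda'\subset\Lambda$ and a linear map $\n_1\to\p^{(1)}$, $X\mapsto\eta_X$, such that for each $b\in\Lambda'$,
\[
\rho(\alpha^{-j}b)y=y+\eta_{\pr(\alpha^{-j}b)}(y)+o(k^{-j})\qquad(j\to\infty)
\]
uniformly for $y$ in compact subsets of $V$.
\end{lem}
\begin{proof}
Let $J$ be the real linear algebraic group of $\ell$-jets of diffeomorphisms of $(V,0)$.
Its Lie algebra consists of the $\ell$-jets of vector fields vanishing at $0$, and its adjoint action is the push-forward.
Let $H\subset J$ be the Zariski closure of the image of $\Gamma$.
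It is solvable and has finitely many connected components.
Let $H^\circ$ be the identity component.
By Lie's theorem, $U=[H^\circ,H^\circ]$ is a connected group of unipotent matrices.
So it is a simply connected nilpotent Lie group, normalized by $H$.

Apply Lemma \ref{lattice} to the preimage $\Gamma'$ of $H^\circ$.
The resulting lattice $\Lambda'$ is mapped into $U$, and by Theorem \ref{Malcev} this map extends to a homomorphism $\beta:N\to U$.
By uniqueness, $\beta\circ\alpha$ is the conjugate of $\beta$ by the jet of $f$.
Hence $d\beta\circ\alpha=f_*\circ d\beta$.
The eigenvalues of $\alpha$ on $\n_\nu$ have modulus $k^\nu$.
By Corollary \ref{normal} (ii), $d\beta(\n_\nu)$ consists of jets of elements of $\p^{(\nu)}$.
By (\ref{order}), the coefficients of an element of $\p^{(1)}$ have ordinary degree less than $\ell$.
So for $X\in\n_1$ there is a unique $\eta_X\in\p^{(1)}$ with jet $d\beta(X)$, and
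\begin{equation}\label{equiv}
f_*\eta_X=\eta_{\alpha X}.
\end{equation}

Fix $b\in\Lambda'$ and put $X=\pr(b)$.
The $\ell$-jet of $\rho(b)$ is that of the time-one map of $\eta_X+\zeta$ for some $\zeta\in\p^{(2)}$.
Let $w$ be a weight and $u\in\cH^{(w)}$.
Up to $O(\|y\|^\ell)$, the function $u\circ\rho(b)$ agrees with a finite partial sum of $\sum_n(\eta_X+\zeta)^nu/n!$.
Apart from $u+\eta_Xu$, all homogeneous terms of this sum have degree at least $w+2$.
Put
\[
|y|=\max_i|y_i|^{1/w_i},\qquad\epsilon=\min\{1,\ \ell w_--w_+-1\}>0.
\]
Since $\|y\|^\ell=O(|y|^{\ell w_-})$ near $0$, we obtain, on a neighborhood of $0$,
\begin{equation}\label{taylor}
\bigl|u(\rho(b)y)-u(y)-(\eta_Xu)(y)\bigr|\leq C\|u\|\,|y|^{w+1+\epsilon}.
\end{equation}
Here $\|u\|$ is a norm on $\cH^{(w)}$, and $C$ is independent of $u$ by linearity.

Apply (\ref{taylor}) to $u=y_i\circ f^{-j}\in\cH^{(w_i)}$ at the point $f^j(y)$.
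By (\ref{equiv}), the left side is the absolute value of the $i$-th coordinate of
\[
\rho(\alpha^{-j}b)y-y-\eta_{\alpha^{-j}X}(y).
\]
Corollary \ref{normal} (ii) gives $\|u\|\leq k^{jw_i+o(j)}$.
Applied to the coordinate functions, it also gives $|f^j(y)|\leq k^{-j+o(j)}$ uniformly on compact sets.
So the right side is at most $k^{-j(1+\epsilon)+o(j)}$.
\end{proof}

Next we approximate a one-parameter subgroup by paths in the lattices $\alpha^{-j}(\Lambda')$.

\begin{lem}\label{flow}
For $X\in\n_1$ and $y\in V$, the curve $y(t)=\rho(\exp tX)y$ is an integral curve of $\eta_X$ as long as it stays in $V$.
\end{lem}
\begin{proof}
A continuous curve with a continuous right derivative is of class $C^1$.
As $y$ is arbitrary, it suffices to show that the right derivative at $t=0$ is $\eta_X(y)$.

Choose a compact set $\Omega\ni e$ with $N=\Omega\Lambda'$.
For each $j\geq0$, write
\[
\exp(ik^{-j}\alpha^jX)=c_ib_i,\qquad c_i\in\Omega,\ b_i\in\Lambda'\quad(i=0,1,\dots),
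\]
with $c_0=b_0=e$.
Since $k^{-1}\alpha$ is an isometry of $\n_1$, the elements
\[
b_{i+1}b_i^{-1}=c_{i+1}^{-1}\exp(k^{-j}\alpha^jX)c_i
\]
lie in a finite subset of $\Lambda'$ independent of $i$ and $j$.
Put
\[
g_i=\alpha^{-j}(b_i)=\alpha^{-j}(c_i)^{-1}\exp(ik^{-j}X),\quad z_i=\rho(g_i)y,\quad X_i=\pr(g_{i+1}g_i^{-1}).
\]
Then $\|X_i\|\leq C_1k^{-j}$ for a constant $C_1$.

Fix $t_0>0$ with $y([0,t_0])\subset V$.
Let $0<t\leq t_0$ and $n=\lfloor tk^j\rfloor$.
As $j\to\infty$, the set $\alpha^{-j}(\Omega)$ shrinks to $e$.
By continuity of the action, $z_i-y(ik^{-j})\to0$ uniformly for $i\leq n$.
Also $\sum_{i<n}X_i=\pr(g_n)\to tX$.
Lemma \ref{expansion} gives $z_{i+1}=z_i+\eta_{X_i}(z_i)+o(k^{-j})$ uniformly for $i<n$.
Summing over $i$,
\[
z_n-y-\eta_{\pr(g_n)}(y)=\sum_{i<n}\bigl(\eta_{X_i}(z_i)-\eta_{X_i}(y)\bigr)+o(1).
\]
The $i$-th summand has norm at most $C_2k^{-j}\|z_i-y\|$, where $C_2$ is independent of $i$, $j$ and $t$.
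Letting $j\to\infty$, we get
\[
\|y(t)-y-t\eta_X(y)\|\leq C_2\,t\max_{0\leq t'\leq t}\|y(t')-y\|.
\]
The right side is $o(t)$ as $t\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step1}]
By Lemma \ref{flow}, the map $(t,y)\mapsto\rho(\exp tX)y$ is analytic near $\{0\}\times V$ for $X\in\n_1$.
The same is true for $X=[X',X'']$ with $X',X''\in\n_1$.
To see this near a given point $(0,y)$, fix a small $c>0$ and use
\[
\exp tX=\exp(tX'/c)\exp(cX'')\exp(-tX'/c)\exp(-cX'').
\]
There is a basis $X_1,\dots,X_d$ of $\n$ consisting of elements of these two kinds.
Using the coordinates $\exp(t_1X_1)\cdots\exp(t_dX_d)$ near $e$, we see that $(g,y)\mapsto\rho(g)y$ is analytic near $\{e\}\times V$.
Thus the fields $\xi_X$ are defined on $V$, and $\xi_X=\eta_X\in\p^{(1)}$ for $X\in\n_1$.
Taking brackets gives $\xi_X\in\p^{(2)}$ for $X\in\n_2$.

It follows that the bijection $N\setminus\{e\}\to V\setminus\{0\}$, $g\mapsto\rho(g)q$, is analytic.
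It is an immersion: since $N$ acts freely on $M\setminus\{p\}$, we have $\xi_X(y)\neq0$ for $X\neq0$ and $y\neq0$.
As $\dim V=d$, the transition map $\phi\circ\psi^{-1}$ is an analytic diffeomorphism.
In particular, $\psi$ is a $C^r$ diffeomorphism away from $q$.
Near $q$, take $b\in\Lambda\setminus\{e\}$ and write
\[
\psi=(\psi\rho(b)^{-1}\psi^{-1})\circ\psi\circ\rho(b).
\]
The first factor is a left translation of $N$ in exponential coordinates, and $\rho(b)q\neq q$.
So $\psi$ is a $C^r$ diffeomorphism.
In the atlas $\{\phi,\psi\}$, the action of $N$ is analytic near $\{e\}\times M$.
It is therefore analytic everywhere, because $M$ is compact and $N$ is connected.

Finally, the map $\delta_{1/t}$ of $V\setminus\{0\}$ pushes $\xi_X$ forward to $\xi_{\Ad(a_t)X}$.
By Lemma \ref{unique}, it equals $\rho(a_t)$.
So $A$ acts linearly in both charts.
The map $\rho(a)$ is polynomial in $\phi$ and linear in $\psi$, which completes the proof.
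\end{proof}

For the rest of this section, $M$ carries the analytic structure given by $\{\phi,\psi\}$.
The Euler field $E$ of $V$ generates the flow $\rho(a_{e^{-t}})$, so it is an analytic vector field on all of $M$.
In the chart $\psi$, it is the negative of the Euler field of $\n$.

\subsection{The weights at the global fixed point}
\begin{proof}[Proof of Proposition \ref{step2}]
Let $v\in V_{w_+}$ be nonzero.
By simple transitivity, $X\mapsto\xi_X(v)$ is an isomorphism $\n\to V$.
If a monomial field $y^I\partial_i\in\p^{(\nu)}$ does not vanish at $v$, then $y^I$ involves only variables of weight $w_+$.
So $w_i+\nu\in w_+\Z$.
Let $w(\nu)$ be the unique number in $(0,w_+]$ with $w(\nu)+\nu\in w_+\Z$.
Our isomorphism then maps $\n_\nu$ into $V_{w(\nu)}$.
Thus the weights of $V$ are the numbers $w(\nu)$, $1\leq\nu\leq s$.
One of them is $w_+$, so $\nu\in w_+\Z$ for some $\nu$ with $1\leq\nu\leq s$.

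Suppose that $1\notin w_+\Z$.
Then $s=2$ and $w_+=2/m$ with $m$ odd.
It follows that $w(1)=1/m$ and $w(2)=2/m$, as required.

Suppose that $w_+=1/m$ for an integer $m$.
Then $V=V_{1/m}$, and the coefficients of a field in $\p^{(\nu)}$ are homogeneous of ordinary degree $m\nu+1$.
So the map $y\mapsto-y$ multiplies $\xi_X$ by $(-1)^{m\nu}$ for $X\in\n_\nu$.
By Lemma \ref{unique}, it is given in the chart $\psi$ by the automorphism of $\n$ equal to $(-1)^{m\nu}$ on $\n_\nu$.
But $y\mapsto-y$ has no fixed point in $V\setminus\{0\}$.
Hence $m$ is odd and $\n_2=0$, and the conclusion holds in this case as well.
\end{proof}

\subsection{Reconstruction of the simple Lie group}
In this subsection we assume $m=1$ and prove Proposition \ref{step3}.
The key point is the following lemma.

\begin{lem}\label{opposite}
For a nonzero $v\in V_s$, the constant vector field $T\in\p^{(-s)}$ with value $v$ extends to an analytic vector field on $M$.
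\end{lem}
\begin{proof}
By Proposition \ref{step2}, there is a nonzero $X_0\in\n_s$ such that $Z=\xi_{X_0}\in\p^{(s)}$ satisfies $Z(v)=sv=E(v)$.
We will show that
\begin{equation}\label{sl2}
[T,Z]=2E.
\end{equation}

Let $\tau(y)=y+v$.
For a polynomial field $Y$, Taylor's formula reads $\tau^*Y=\sum_n\ad(T)^nY/n!$.
Since $\ad(T)$ lowers degrees by $s$, and there are no fields of degree less than $-s$,
\[
\tau^*(E-Z)=\Bigl(sT-\tfrac12[T,[T,Z]]\Bigr)+\bigl(E-[T,Z]\bigr)-Z.
\]
The three terms have degrees $-s$, $0$ and $s$.
The first is constant, while the other two and the left side vanish at $0$.
So the first term is zero.
With $D=E-[T,Z]\in\p^{(0)}$, we have $\tau^*(E-Z)=D-Z$.

Let $X\in\n_\nu$.
Since $X_0$ is central, $[E-Z,\xi_X]=\nu\xi_X$, and hence
\begin{equation}\label{translated}
[D-Z,\tau^*\xi_X]=\nu\,\tau^*\xi_X.
\end{equation}
The components of $\tau^*\xi_X$ have degrees $s,0,-s$ if $\nu=s$, and degrees $1,-1$ if $(\nu,s)=(1,2)$.
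In both cases the only negative degree is $-\nu$.
Let $Y_X$ be the component of this degree, so that $Y_X(0)=\xi_X(v)$.
The component of degree $-\nu$ of (\ref{translated}) is $[D,Y_X]=\nu Y_X$.
Since $[E,Y_X]=-\nu Y_X$, we obtain
\[
[D+E,Y_X]=0.
\]
The zero set of $D+E$ contains $0$ and is invariant under the local flows of the $Y_X$.
As the vectors $Y_X(0)$ span $V$, this set is a neighborhood of $0$.
So the polynomial field $D+E$ vanishes, which is (\ref{sl2}).

Let $\Phi_t=\rho(\exp tX_0)$ be the flow of $Z$ on $M$.
Along any orbit which avoids $q$, we can integrate the relations $[Z,T]=-2E$ and $[Z,E]=-sZ$ to obtain
\[
\Phi_t^*E=E-stZ,\qquad\Phi_t^*T=T-2tE+st^2Z.
\]
Therefore $T=\Phi_1^*T+2E-sZ$ outside the orbit of $q$.
This orbit is a line in the chart $\psi$, so its complement is dense.
The right side is analytic near $q$, because $\Phi_1(q)\neq q$.
It gives the required extension.
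\end{proof}

The identification of the group $L$ below could also be deduced from Tits' classification of doubly transitive Lie groups \cite{Tits}.
We give a direct argument.

\begin{proof}[Proof of Proposition \ref{step3}]
For $\nu\in\Z$, let $\fl^{(\nu)}$ be the space of analytic vector fields $Y$ on $M$ with $[E,Y]=\nu Y$.
The two charts embed it in $\p^{(\nu)}(V)$ and in $\p^{(-\nu)}(\n)$.
So it is finite-dimensional, and it is zero for $|\nu|>s$.
Thus $\fl=\bigoplus_\nu\fl^{(\nu)}$ is a finite-dimensional Lie algebra of vector fields on a closed manifold.
By the Lie--Palais theorem \cite{Palais}, its flows generate a connected Lie group $L$ which acts effectively and analytically on $M$, with $\fl$ as its algebra of generators.

The group $L$ contains $\rho(AN)$, which fixes $p$ and is transitive on $M\setminus\{p\}$.
By Lemma \ref{opposite}, $L$ does not fix $p$.
Hence $L$ is doubly transitive.
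Consequently the stabilizer $Q$ of $p$ is a maximal subgroup, and every nontrivial normal subgroup is transitive.
A transitive connected abelian group would make $M$ a torus, whereas $M$ is homeomorphic to $S^d$ with $d\geq2$.
So $L$ is semisimple.
Its center is discrete, hence not transitive, hence trivial.

As $\ad(E)$ is diagonalizable over $\R$, there is an Iwasawa decomposition $L=K'A'N'$ such that $E\in\mathrm{Lie}(A')$, the algebra $\mathrm{Lie}(N')$ contains $\bigoplus_{\nu>0}\fl^{(\nu)}$, and the corresponding minimal parabolic subalgebra lies in $\bigoplus_{\nu\geq0}\fl^{(\nu)}$.
Fields of nonnegative degree vanish at $p$, so $\mathrm{Lie}(Q)$ is a proper parabolic subalgebra.
By maximality, $Q$ is its normalizer.
Thus $Q$ is the parabolic subgroup associated with a set $\Theta$ of simple restricted roots, and $\rho(N)\subset N'\subset Q$.

The group $N'$ therefore has exactly two orbits in $M=L/Q$.
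By the Bruhat decomposition, these orbits correspond to $W/W_\Theta$, where $W$ is the Weyl group and $W_\Theta$ is generated by the reflections in $\Theta$.
So $W_\Theta$ has index two and is normal.
Reflections in distinct simple roots outside $\Theta$ lie in distinct nontrivial cosets, so there is exactly one such root $\beta$.
If some $\beta'\in\Theta$ were not orthogonal to $\beta$, then by normality $W_\Theta$ would contain the reflection in a root $\beta'+c\beta$ with $c\neq0$.
This is impossible, as that root is not in the span of $\Theta$.
Hence $\beta$ belongs to a simple ideal of real rank one, and all other simple ideals lie in $\mathrm{Lie}(Q)$.
Since the action is transitive and effective, there are no other simple ideals.

So $L$ is simple of real rank one and $Q$ is a minimal parabolic subgroup.
Then $A'=\rho(A)$, and $N'$ is simply transitive on $M\setminus\{p\}$, which gives $N'=\rho(N)$.
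By the classification, a simple Lie algebra of real rank one is determined by the pair $(\dim N',\dim[N',N'])$.
Indeed, this pair is $(n,0)$, $(2n+1,1)$, $(4n+3,3)$ and $(15,7)$ for $\mathfrak{so}(n+1,1)$, $\mathfrak{su}(n+1,1)$, $\mathfrak{sp}(n+1,1)$ and $\mathfrak{f}_{4(-20)}$, where $n\geq1$.
Thus $L$ is isomorphic to the identity component $G^\circ$ of $G$.
By conjugacy of Iwasawa decompositions, we can choose the isomorphism to send $A'$, $N'$ and $Q$ to $A$, $N$ and $P\cap G^\circ$.
It induces an analytic diffeomorphism $h:M\to S$.
By Proposition \ref{step1}, $h$ is a $C^r$ diffeomorphism for the original structure of $M$.

Conjugation by $h$ maps $\rho(N)$ onto $\rho^0(N)$, which defines $\theta$.
It maps $\rho(a_t)$ to an element of $\rho^0(A)$ whose eigenvalues on $\n$ are $t^\nu$ $(1\leq\nu\leq s)$, that is, to $\rho^0(a_t)$.

It remains to consider $\rho(a)$.
This map is analytic and preserves $E$, so it preserves $\fl$ and induces an automorphism of the Lie group $L\cong G^\circ$.
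Every automorphism of $G^\circ$ is conjugation by an isometry.
So there is $a'\in G$ such that $\rho^0(a')^{-1}h\rho(a)h^{-1}$ commutes with $\rho^0(G^\circ)$.
Distinct points of $S$ have distinct stabilizers in $G^\circ$, so this map is the identity.
Finally, $a'$ centralizes $A$ and contracts a neighborhood of $p^0$.
Hence $a'\in K_0A\setminus K_0$.
\end{proof}

\section{Non-standard actions}\label{examples}
We prove Theorem \ref{Sharp} by changing the differentiable structure of $S$ at $p^0$.
Let $V$ be $\n^-$ or $\n$.
Put $F(y)=\|y'\|^4+\|y''\|^2$, where $y'$ and $y''$ are the components of weight $1$ and $2$.
This is a $K_0$-invariant element of $\cH^{(4)}$, positive on $V\setminus\{0\}$.
For $c\neq-1$, define
\[
h_c(y)=\delta_{F(y)^{c/4}}\,y\qquad(y\neq0).
\]
Then $F\circ h_c=F^{1+c}$.
The map $h_c$ is an analytic diffeomorphism of $V\setminus\{0\}$ with inverse $h_{-c/(1+c)}$.
It commutes with $K_0$, and $h_c\circ\delta_t=\delta_{t^{1+c}}\circ h_c$.

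\begin{lem}\label{pullback}
For $Y\in\p^{(\nu)}$,
\[
h_c^*Y=F^{c\nu/4}\left(Y-\frac{c}{4(1+c)}\,\frac{YF}{F}\,E\right).
\]
In particular, $h_c^*Y$ is polynomial if $c\nu/4$ is a positive integer.
\end{lem}
\begin{proof}
Put $t=F(y)^{c/4}$.
For any vector field $Y'$,
\[
(dh_c)_yY'(y)=\delta_t\Bigl(Y'+\frac c4\,\frac{Y'F}{F}\,E\Bigr)(y).
\]
Take for $Y'$ the right side of the asserted formula.
Using $EF=4F$, we get $(dh_c)_yY'(y)=t^\nu\delta_tY(y)=Y(\delta_ty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sharp}]
(i) Let $m\geq3$ be odd.
If $m\equiv1\pmod4$, consider $h_c^{-1}\circ\phi^0$ with $c=m-1$.
If $m\equiv3\pmod4$, consider $h_c^{-1}\circ\psi^0$ with $c=-m-1$.
In each case the map extends, by $p^0\mapsto0$, to a homeomorphism $S\setminus\{q^0\}\to V$, which forms an analytic atlas together with $\psi^0$.
In the new chart, $K_0$ acts linearly and $a_t$ acts by $\delta_{t^{-1/m}}$.
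For $X\in\n_\nu$, the field $\xi_X$ has degree $\nu$ in $\phi^0$ and degree $-\nu$ in $\psi^0$.
By Lemma \ref{pullback}, it is polynomial of degree $m\nu$ in the new chart.
So $\rho^0|_\Gamma$ is analytic in the new atlas, and the eigenvalues of $a$ at $p^0$ have moduli $k^{-\nu/m}$.

(ii) Fix a smooth nondecreasing function $\chi:[0,\infty)\to[0,1]$ with $\chi(t)=t$ near $0$ and $\chi(t)=1$ for $t\geq2$.
For $c\geq0$, define in the chart $\phi^0$
\[
\tilde h_c(y)=\delta_{\chi(F(y))^{c/4}}\,y\qquad(y\neq0).
\]
This map preserves each orbit of $\{\delta_t\}$, and $F\circ\tilde h_c=\chi(F)^cF$.
So it extends to a homeomorphism of $S$ which is a diffeomorphism of $S\setminus\{p^0\}$.
It commutes with $K_0$, equals $h_c$ near $p^0$, and is the identity near $q^0$.
Put $\rho_c(g)=\tilde h_c^{-1}\rho^0(g)\tilde h_c$ for $g\in P$.
As in (i), $\rho_4$ is a $C^\infty$ action.

The support of $g_t=\rho^0(a_t)\tilde h_4\rho^0(a_t)^{-1}$ shrinks to $p^0$ as $t\to\infty$.
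Hence the $C^\infty$ actions
\[
\gamma\longmapsto g_t^{-1}\rho^0(\gamma)g_t=\rho^0(a_t)\,\rho_4(a_t^{-1}\gamma a_t)\,\rho^0(a_t)^{-1}
\]
of $\Gamma$ converge to $\rho^0|_\Gamma$ in the $C^0$-topology.
They all have $m=5$, so none of them is $C^1$-conjugate to a standard action.

(iii) Let $s=1$ and $0<c\leq1$.
By Lemma \ref{pullback}, the generators of $\rho_c(AN)$ near $p^0$ are
\[
\frac{E}{1+c},\qquad\|y\|^c\left(\xi_X-\frac{c}{1+c}\,\frac{\langle\xi_X,y\rangle}{\|y\|^2}\,E\right)\quad(X\in\n).
\]
The coefficients of the latter fields are smooth away from $0$ and positively homogeneous of ordinary degree $2+c$.
So they are of class $C^2$, and their first derivatives are $O(\|y\|)$ uniformly in $c$.
Away from $p^0$, the generators depend smoothly on $c\in[0,1]$.
Thus they converge in the $C^1$-topology to those of $\rho^0(AN)$ as $c\to0$.
Since $\rho_c=\rho^0$ on $K_0$, the $C^2$ actions $\rho_c|_\Gamma$ converge to $\rho^0|_\Gamma$ in the $C^1$-topology.
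All eigenvalues of $(d\rho_c(a))_{p^0}$ have modulus $k^{-1/(1+c)}$.
By Lemma \ref{eigen}, $\rho_c|_\Gamma$ is not $C^1$-conjugate to a standard action.
\end{proof}

\end{document}
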